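\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{case}{Case}
\newcommand{\tri}[3]{\filldraw[fill=black!20] (#1)--(#2)--(#3)--cycle;
  \fill (#1) circle (2pt); \fill (#2) circle (2pt); \fill (#3) circle (2pt);}

\title{A Short Classification of Connected Hypergraphs\\ with Small Spectral Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu and Man extended Smith's theorem from graphs to hypergraphs by listing the
connected $r$-uniform hypergraphs with spectral radius at most
$\rho_r=(r-1)!\sqrt[r]{4}$. We give a short, self-contained proof of their
theorem that treats all $r\geq 2$ at once. Apart from cycles, every such
hypergraph consists of a central vertex or edge with arms of four kinds. One
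inequality for each type of center then yields the lists, together with the
cases of equality.
\end{abstract}

\section{Introduction}

By a theorem of Smith \cite{smith}, the largest adjacency eigenvalue of a
connected graph is below $2$ exactly for the Dynkin diagrams $A_n$, $D_n$,
$E_6$, $E_7$, $E_8$, and equals $2$ exactly for their affine extensions. The
next range, up to $\sqrt{2+\sqrt5}$, was settled by Cvetkovi\'c, Doob and
Gutman \cite{CDG} and by Brouwer and Neumaier \cite{BN}.

For an $r$-uniform hypergraph $H=(V,E)$, write $x^e=\prod_{v\in e}x_v$. As in
\cite{KLM, LM, nikiforov}, the \emph{spectral radius} of $H$ is
\begin{equation}\label{eq:rho}
\rho(H)=r!\max_{{\bf x}\geq 0,\ {\bf x}\neq 0}\
\frac{\sum_{e\in E}x^e}{\sum_{v\in V}x_v^r}.
\end{equation}
Lu and Man \cite{LM} identified $\rho_r=(r-1)!\sqrt[r]{4}$ as the smallest
limit point of $\rho(H)$ over connected $H$, and determined all connected $H$
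with $\rho(H)<\rho_r$ and with $\rho(H)=\rho_r$. Their lists are the starting
point of later work by Li and Chang \cite{LC} and by Cha, Liu and Shan
\cite{CLS}.

The proof in \cite{LM}, the only one we know of, works with forbidden
subgraphs. It certifies each extremal hypergraph and each obstruction by its
own labeling, and compares other hypergraphs with these by subgraph
monotonicity and a contraction lemma. The case $r=3$ is done first. Larger $r$
needs a reduction and a second case analysis.

Here we derive the lists directly, using only the weights that an eigenvector
puts on $H$ itself. Multiplying all the weights disposes of everything but
hypertrees. In a hypertree with $\rho(H)\leq\rho_r$, a branch carrying at most
half of the weight at its root is a path ending in one of four \emph{heads},
and an edge maximizing $x^e$ locates a center at which all branches are of this
form. The ten infinite families of hypertrees in \cite{LM} are the ten
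unordered pairs of heads. The exceptional hypergraphs with three arms come from
the inequalities
$$abc\leq a+b+c+2\qquad\mbox{and}\qquad abc\leq 2(a+b+c)+6,$$
once a certain fork is counted as a path of length $8$. We need no comparison
between different hypergraphs, no labelings of individual examples, and no
induction on $r$.

The weights are the $\alpha$-normal labeling of Lu and Man \cite{LM}, and the
numbers $w(a)$ below can be seen in their figures. The recursion for the
weights along a pendant path is used in \cite{LM2}. Li and Chang \cite{LC}
also run it along a forked path, and compare the two, in order to rank the
members of the known lists. For graphs, recursions on rooted trees are
standard (see McKee and Smyth \cite{MS}), and the first inequality above is the
classical condition $\frac1{a+1}+\frac1{b+1}+\frac1{c+1}\geq1$ for Dynkin
diagrams. Lower bounds by degrees, such as the one behind Lemma \ref{l:cycle},
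are also familiar \cite{LKS, nikiforov}. Our contribution is the structural
argument of Lemmas \ref{l:arm} and \ref{l:center} and the resulting uniform
derivation of the lists. No result of the cited papers is assumed.

Section 2 contains the five lemmas. The classification is stated and proved in
Section 3.

\section{Notation and Lemmas}

Fix $r\geq 2$. Throughout, $H=(V,E)$ is a finite connected $r$-uniform
hypergraph with $n\geq1$ edges, and $d_v$ is the degree of a vertex $v$. The
bipartite incidence graph of $H$ is connected, with $|V|+n$ nodes and $rn$
links, so
\begin{equation}\label{eq:count}
\sum_{v\in V}(d_v-1)=rn-|V|\geq n-1.
\end{equation}
Equality holds exactly when the incidence graph is a tree, and then $H$ is
called a \emph{hypertree}. A \emph{path} or \emph{cycle} is obtained from an
ordinary path or cycle by adding $r-2$ new vertices to each edge. Its length is
its number of edges, and the ends of a path are those of the ordinary path.
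Cycles of length $2$ are allowed when $r\geq3$. Put
$$\alpha=\left(\frac{(r-1)!}{\rho(H)}\right)^r.$$
Then $\rho_r-\rho(H)$ has the same sign as $\alpha-\frac14$, where a
\emph{sign} is $+$, $0$ or $-$.

\begin{lemma}\label{l:weights}
There are positive weights $B(v,e)$, defined for $v\in e\in E$, with
$$\sum_{e\ni v}B(v,e)=1\quad(v\in V),\qquad
\prod_{v\in e}B(v,e)=\alpha\quad(e\in E),$$
and an edge $e_0$ such that $B(v,e_0)\geq B(v,e)$ whenever $v\in e_0\cap e$.
\end{lemma}

\begin{proof}
Let ${\bf x}$ attain the maximum in \eqref{eq:rho}. If ${\bf x}$ has a zero
entry, then by connectivity some edge contains both a zero and a positive
entry. Replacing all zeros by a small $\varepsilon>0$ adds at least a positive
constant times $\varepsilon^{r-1}$ to the numerator and only
$O(\varepsilon^r)$ to the denominator, contradicting maximality. So ${\bf x}$
is positive, and differentiating in $x_v$ gives
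$(r-1)!\sum_{e\ni v}x^e=\rho(H)x_v^r$. Take $B(v,e)=\alpha^{1/r}x^e/x_v^r$,
and let $e_0$ maximize $x^e$.
\end{proof}

We fix these weights and $e_0$ from now on.

\begin{lemma}\label{l:cycle}
We have $\rho(H)\geq 4^{-1/(rn)}\rho_r$. If $H$ is not a hypertree, then
$\rho(H)\geq\rho_r$, with equality if and only if $H$ is a cycle.
\end{lemma}

\begin{proof}
A positive integer $d$ satisfies $d^d\geq4^{d-1}$, with equality only for
$d=1,2$. Together with the AM--GM inequality at each vertex, this gives
$$\alpha^n=\prod_{v}\prod_{e\ni v}B(v,e)\leq\prod_v d_v^{-d_v}
\leq4^{-\sum_v(d_v-1)}.$$
By \eqref{eq:count} we get $\alpha^n\leq4^{1-n}$, which is the first claim.

If $H$ is not a hypertree, we get $\alpha\leq\frac14$. Equality forces
$d_v\leq2$ and $B(v,e)=1/d_v$ for all $v\in e$. As the weights in an edge have
product $\frac14$, every edge then has exactly two vertices of degree $2$, so
$H$ is a cycle. Conversely, in a cycle
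$\alpha=\prod_{v\in e_0}B(v,e_0)\geq\prod_{v\in e_0}1/d_v=\frac14$.
\end{proof}

For the rest of this section $H$ is a hypertree. A set $S$ of edges through a
vertex $v$ determines a \emph{branch} $T$ with root $v$, namely the component
of $v$ after the other edges through $v$ are deleted. Its \emph{load} is
$$\ell(T)=\sum_{e\in S}B(v,e).$$
The branch is \emph{trivial} if $S=\emptyset$. The edges through $v$ that are
not in $S$ determine the \emph{complementary} branch, of load $1-\ell(T)$.

For $u\in e$, let $T_{u,e}$ be the branch determined by all edges through $u$
except $e$. Thus $1-\ell(T_{u,e})=B(u,e)>0$. If $S=\{e\}$, then $T$ consists of
$e$ and the disjoint branches $T_{u,e}$ with $u\in e\setminus\{v\}$, and Lemma
\ref{l:weights} gives
\begin{equation}\label{eq:rec}
\ell(T)=\frac{\alpha}{\prod_{u\in e\setminus\{v\}}\bigl(1-\ell(T_{u,e})\bigr)}.
\end{equation}

\begin{definition}
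The \emph{heads} are the following rooted hypertrees, each with a \emph{rank}.
\begin{itemize}
\item $O$, of rank $0$: a single vertex.
\item $X$, of rank $\infty$: two edges meeting at the root.
\item $Y$, of rank $8$: an edge through the root, with paths of lengths $1$ and
$1$ attached at two of its other vertices.
\item $Z$, of rank $\infty$: the same, with paths of lengths $1$ and $2$.
\end{itemize}
An \emph{arm} is a path of length $k\geq0$, rooted at one end, whose other end
is identified with the root of a head. Its rank is $k$ plus the rank of the
head. In particular, an arm of rank $a<8$ is a path of length $a$.
\end{definition}

The heads $Y$ and $Z$ exist only for $r\geq3$. The figure shows the case $r=3$,
with the roots in white.
\begin{center}
\begin{tikzpicture}[scale=0.7]
\tri{3,0}{2,0.4}{2.6,1}
\tri{3,0}{4,0.4}{3.4,1}
\tri{7,0}{6.5,0.9}{7.5,0.9}
\tri{6.5,0.9}{5.5,1.2}{6.2,1.9}
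\tri{7.5,0.9}{8.5,1.2}{7.8,1.9}
\tri{11.5,0}{11,0.9}{12,0.9}
\tri{11,0.9}{10,1.2}{10.7,1.9}
\tri{12,0.9}{13,1.2}{12.3,1.9}
\tri{13,1.2}{14,1.2}{13.6,2.1}
\foreach \x/\h in {0/O, 3/X, 7/Y, 11.5/Z}
  {\filldraw[fill=white] (\x,0) circle (4pt); \node at (\x,-0.7) {$\h$};}
\end{tikzpicture}
\end{center}

For a rank $a$ put
$$w(a)=\frac{a}{2a+2},\qquad \bar w(a)=1-w(a)=\frac{a+2}{2a+2},\qquad
w(\infty)=\bar w(\infty)=\frac12.$$
So $\bar w$ decreases strictly through the values
$1,\frac34,\frac23,\frac58,\ldots$ to $\frac12$.

\begin{lemma}\label{l:sign}
If a nontrivial branch $T$ is an arm of rank $a$, then $\ell(T)-w(a)$ has the
sign of $\alpha-\frac14$.
\end{lemma}

\begin{proof}
We use induction on the number of edges of $T$. If $T=X$, then $T$ is the union
of two branches of rank $1$, and $2w(1)=w(\infty)$. Otherwise \eqref{eq:rec}
applies. Apart from trivial branches, which have $\ell=w(0)=0$, its right side
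involves one arm of rank $a-1$, or arms of ranks $1,1$ (if $T=Y$), or arms of
ranks $1,2$ (if $T=Z$). Now
$$\frac{1/4}{\bar w(a-1)}=w(a),\qquad
\frac{1/4}{\bar w(1)\bar w(1)}=\frac49=w(8),\qquad
\frac{1/4}{\bar w(1)\bar w(2)}=\frac12=w(\infty).$$
Thus \eqref{eq:rec} remains true when $\alpha$ is replaced by $\frac14$ and
each load by the corresponding value of $w$. Its right side is strictly
increasing in $\alpha$ and in each load, so the claim follows by induction.
\end{proof}

\begin{lemma}\label{l:arm}
If $\alpha\geq\frac14$, then every branch $T$ with $\ell(T)\leq\frac12$ is an
arm.
\end{lemma}

\begin{proof}
We again use induction on the number of edges; the trivial branch is $O$. By
Lemma \ref{l:sign}, a branch that is an arm of rank $a$ has load at least
$w(a)$.

Suppose that the root $v$ lies in two or more edges of $T$. Each of them
determines a smaller branch of load at most $\frac12$, hence a nontrivial arm.
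These loads sum to at most $\frac12$, and $w(1)=\frac14$. So there are exactly
two arms, both of rank $1$, and $T=X$.

Suppose that $v$ lies in just one edge $e$ of $T$. The denominator in
\eqref{eq:rec} equals $\alpha/\ell(T)\geq\frac12$, so each of its factors is at
least $\frac12$. Hence each $T_{u,e}$ with $u\neq v$ is an arm, of rank $a_u$
say, and $\prod_{u\neq v}\bar w(a_u)\geq\frac12$. If at most one $a_u$ is
nonzero, then $T$ is an arm. Otherwise, since
$$\bar w(1)^3=\tfrac{27}{64},\qquad \bar w(2)^2=\tfrac49,\qquad
\bar w(1)\bar w(3)=\tfrac{15}{32}$$
are all below $\frac12$, the nonzero ranks are $1,1$ or $1,2$. So $T=Y$ or
$T=Z$.
\end{proof}

\begin{definition}
Take $d$ nontrivial arms, of ranks $a_1\leq\cdots\leq a_d$. A \emph{vertex
spider} is formed by identifying their roots. An \emph{edge spider} is formed
by identifying their roots with $d$ distinct vertices of a new edge. Put
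$$\Delta=\begin{cases}
1-\sum_{i=1}^d w(a_i)&\mbox{for a vertex spider},\\[3pt]
\prod_{i=1}^d\bar w(a_i)-\frac14&\mbox{for an edge spider}.
\end{cases}$$
\end{definition}

\begin{lemma}\label{l:center}
Every hypertree $H$ with $\rho(H)\leq\rho_r$ is a spider. For every spider $H$,
the difference $\rho_r-\rho(H)$ has the sign of $\Delta$.
\end{lemma}

\begin{proof}
Let $\alpha\geq\frac14$. If $B(v,e_0)\geq\frac12$ for all $v\in e_0$, then every
$T_{v,e_0}$ has load at most $\frac12$, so $H$ is an edge spider by Lemma
\ref{l:arm}. Otherwise some $v\in e_0$ has $B(v,e)\leq B(v,e_0)<\frac12$ for all
$e\ni v$. Then each edge through $v$ determines an arm, so $H$ is a vertex
spider.

Now let $H$ be any spider, with arms $T_1,\ldots,T_d$. Lemma \ref{l:weights},
applied at the central vertex or edge, gives respectively
$$\Delta=\sum_i\bigl(\ell(T_i)-w(a_i)\bigr)\quad\mbox{or}\quad
\Delta=\Bigl(\prod_i\bar w(a_i)-\prod_i\bigl(1-\ell(T_i)\bigr)\Bigr)
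+\Bigl(\alpha-\frac14\Bigr).$$
By Lemma \ref{l:sign}, both expressions have the sign of $\alpha-\frac14$.
\end{proof}

\section{The $r$-uniform hypergraphs}

We use the names of \cite{LM}, without the superscript $(r)$. The cycle of
length $n$ is $C_n$. A \emph{chain} is a path of length $k\geq0$ with a head
attached by its root at each end. Chains with $n$ edges are named after their
heads:
$$\begin{array}{c|ccccccc|ccc}
\mbox{heads}&OO&OX&OY&OZ&YY&YZ&XY&XX&ZZ&XZ\\ \hline
\rule{0pt}{13pt}\mbox{name}&A_n&D_n&D'_n&B_n&B'_n&\bar B_n&BD_n&
\tilde D_n&\tilde B_n&\widetilde{BD}_n\\
n\geq&1&3&4&5&6&7&5&4&8&6
\end{array}$$
The ranges omit only the heads $X$, $Y$, $Z$ on their own, which are the paths
$A_2$, $A_3$, $A_4$. The chain $\tilde D_4$ is called $S_4$ in \cite{LM}.

The vertex spider whose arms are paths of lengths $a,b,c$ is $E_{a,b,c}$. The
edge spiders whose arms are three or four paths of the indicated lengths are
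$F_{a,b,c}$ and $H_{i,j,k,l}$. Finally, $G_{1,1:k:a,b}$ is the edge spider with
three arms: paths of lengths $a$ and $b$, and a path of length $k$ ending in the
head $Y$. Its ranks are $a$, $b$, $k+8$.

In the theorems, a hypergraph is to be ignored if it does not exist for the
given $r$. Thus $H_{i,j,k,l}$ requires $r\geq4$, and for $r=2$ only Smith's
graphs remain.

\begin{theorem}[Lu and Man]\label{t:equal}
Let $r\geq2$. A connected $r$-uniform hypergraph has spectral radius $\rho_r$ if
and only if it is one of the following:
\begin{enumerate}
\item a cycle $C_n$ with $n\geq2$;
\item a chain $\tilde D_n$, $\tilde B_n$ or $\widetilde{BD}_n$;
\item $\tilde E_6=E_{2,2,2}$, $\tilde E_7=E_{1,3,3}$ or $\tilde E_8=E_{1,2,5}$;
\item $F_{1,3,14}$, $F_{1,4,8}$, $F_{1,5,6}$, $F_{2,2,7}$, $F_{2,3,4}$,
$G_{1,1:6:1,3}$ or $G_{1,1:0:1,4}$;
\item $H_{1,1,2,2}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lu and Man]\label{t:less}
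Let $r\geq2$. A connected $r$-uniform hypergraph has spectral radius less than
$\rho_r$ if and only if it is one of the following:
\begin{enumerate}
\item a chain $A_n$, $D_n$, $D'_n$, $B_n$, $B'_n$, $\bar B_n$ or $BD_n$;
\item $E_6=E_{1,2,2}$, $E_7=E_{1,2,3}$ or $E_8=E_{1,2,4}$;
\item $F_{1,3,c}$ $(3\leq c\leq13)$, $F_{1,4,c}$ $(4\leq c\leq7)$, $F_{1,5,5}$,
$F_{2,2,c}$ $(2\leq c\leq6)$, $F_{2,3,3}$ or $G_{1,1:k:1,3}$ $(0\leq k\leq5)$;
\item $H_{1,1,1,c}$ $(1\leq c\leq4)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{t:equal} and \ref{t:less}]
By Lemmas \ref{l:cycle} and \ref{l:center}, it remains to find the spiders with
$\Delta>0$ and those with $\Delta=0$.

\begin{case}
\emph{Chains.} A chain is a union of two arms, one possibly trivial, with a
common root. If their ranks are $a$ and $b$, then $\Delta=1-w(a)-w(b)\geq0$,
with equality exactly when both heads are in $\{X,Z\}$. This gives the ten
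families of chains.

Every spider with $d\leq2$ is a chain. So is a spider with $\Delta\geq0$ and an
arm of infinite rank: that arm has load at least $\frac12$ by Lemma
\ref{l:sign}, so the complementary branch is an arm by Lemma \ref{l:arm}. We may
therefore assume that $d\geq3$ and that all ranks are finite.
\end{case}

\begin{case}
\emph{Three arms, of ranks $a\leq b\leq c$.} Let $t=1$ for a vertex spider and
$t=2$ for an edge spider. Clearing denominators gives
$$2t^2(a+1)(b+1)(c+1)\,\Delta=t(a+b+c+t+1)-abc.$$
If $ab\leq t$, the first two arms and the center form a head $X$, $Y$ or $Z$,
and we have a chain. If $ab>t$, then $\Delta$ has the sign of $c^*-c$, where
$$c^*=\frac{t(a+b+t+1)}{ab-t}.$$
By its definition, $\Delta$ decreases in each rank. It is negative at $(1,4,4)$
and $(2,3,3)$ when $t=1$, and at $(1,6,6)$, $(2,4,4)$ and $(3,3,3)$ when $t=2$.
This leaves the following pairs $(a,b)$.
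$$\begin{array}{c|ccc|ccccc}
&\multicolumn{3}{c|}{t=1}&\multicolumn{5}{c}{t=2}\\ \hline
(a,b)&(1,2)&(1,3)&(2,2)&(1,3)&(1,4)&(1,5)&(2,2)&(2,3)\\
c^*&5&3&2&14&8&6&7&4
\end{array}$$
In each column, $\Delta>0$ for $b\leq c<c^*$ and $\Delta=0$ for $c=c^*$. When
all arms are paths, these are the listed $E_{a,b,c}$ and $F_{a,b,c}$. The only
other arms of finite rank have head $Y$ and rank $k+8$. They occur for
$(a,b)=(1,3)$ with $0\leq k\leq6$ and for $(a,b)=(1,4)$ with $k=0$, both with
$t=2$. These are the listed $G_{1,1:k:a,b}$.
\end{case}

\begin{case}
\emph{At least four arms.} For a vertex spider $\sum_i w(a_i)\geq d/4$, so
$\Delta\geq0$ only for the chain $\tilde D_4$. For an edge spider,
$\Delta\geq0$ forces $d=4$, because $(\frac34)^5<\frac14$. If $a_3\geq2$, then
$\Delta\leq(\frac34)^2(\frac23)^2-\frac14=0$, with equality exactly for
$H_{1,1,2,2}$. Otherwise the ranks are $1,1,1,c$, and
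$$\Delta=\frac{27}{64}\cdot\frac{c+2}{2c+2}-\frac14=\frac{22-5c}{128(c+1)}.$$
This is positive for $c\leq4$, which gives $H_{1,1,1,c}$, and negative for
$c\geq5$.
\end{case}

All spiders have now been considered, and both theorems follow.
\end{proof}

Theorems \ref{t:equal} and \ref{t:less} contain Theorems 1, 2, 4 and 5 of
\cite{LM}. Their Theorem 3 and the statement on limit points follow at once.

\begin{corollary}
Let $r\geq4$ and $\rho(H)\leq\rho_r$. Then every edge of $H$ has a vertex of
degree $1$, except when $r=4$ and $H$ is $H_{1,1,2,2}$ or $H_{1,1,1,c}$ with
$1\leq c\leq4$.
\end{corollary}

\begin{proof}
In the two lists, the central edge of $H_{i,j,k,l}$ has four vertices of degree
greater than $1$, and every other edge has at most three.
\end{proof}

\begin{corollary}
The set of spectral radii of connected $r$-uniform hypergraphs has $\rho_r$ as
its smallest limit point.
\end{corollary}

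\begin{proof}
Lemma \ref{l:cycle} and Theorem \ref{t:less} give
$4^{-1/(rn)}\rho_r\leq\rho(A_n)<\rho_r$, so $\rho_r$ is a limit point. Along any
sequence of pairwise non-isomorphic connected $r$-uniform hypergraphs the number
of edges tends to infinity, so Lemma \ref{l:cycle} excludes a smaller one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} A.~E. Brouwer and A. Neumaier, The graphs with spectral radius
between $2$ and $\sqrt{2+\sqrt5}$, \emph{Linear Algebra Appl.} 114/115 (1989),
273--276.

\bibitem{CLS} H. Cha, X. Liu and H. Shan, Uniform hypergraphs with
$\alpha$-spectral radius at most that of a loose cycle, arXiv:2609.24024.

\bibitem{CDG} D. Cvetkovi\'c, M. Doob and I. Gutman, On graphs whose spectral
radius does not exceed $(2+\sqrt5)^{1/2}$, \emph{Ars Combin.} 14 (1982),
225--239.

\bibitem{KLM} P. Keevash, J. Lenz and D. Mubayi, Spectral extremal problems for
hypergraphs, \emph{SIAM J. Discrete Math.} 28 (2014), 1838--1854.

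\bibitem{LC} W. Li and A. Chang, The effect on the spectral radius of $r$-graphs
by grafting or contracting edges, arXiv:1808.07189.

\bibitem{LKS} L. Liu, L. Kang and E. Shan, Sharp lower bounds on the spectral
radius of uniform hypergraphs concerning degrees, arXiv:1611.07185.

\bibitem{LM} L. Lu and S. Man, Connected hypergraphs with small spectral radius,
\emph{Linear Algebra Appl.} 509 (2016), 206--227. Theorem numbers refer to
arXiv:1402.5402.

\bibitem{LM2} L. Lu and S. Man, Hypergraphs with spectral radius at most
$(r-1)!\sqrt[r]{2+\sqrt5}$, arXiv:1412.1270.

\bibitem{MS} J. McKee and C. Smyth, Salem numbers, Pisot numbers, Mahler
measure, and graphs, \emph{Experiment. Math.} 14 (2005), 211--229.

\bibitem{nikiforov} V. Nikiforov, Analytic methods for uniform hypergraphs,
\emph{Linear Algebra Appl.} 457 (2014), 455--535.

\bibitem{smith} J.~H. Smith, Some properties of the spectrum of a graph, in
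\emph{Combinatorial Structures and their Applications}, Gordon and Breach, New
York, 1970, 403--406.

\end{thebibliography}

\end{document}
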